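\documentclass[aps,prd,onecolumn,nofootinbib,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{\mathrm{d}}
\begin{document}

\title{Azimuthal Asymmetries in Heavy Quark Leptoproduction\\
beyond the Soft-Gluon Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radiative corrections to the $\cos2\varphi$ asymmetry in heavy quark
leptoproduction have so far been calculated in the soft-gluon approximation,
which requires $Q^2\lesssim m^2$ and moderate energies. We obtain the leading
high-energy corrections in closed form, to all orders in $\alpha_s$ and for
arbitrary $Q^2/m^2$. This fixes the exact high-energy limit of the
azimuth-dependent NLO coefficient functions in the gluon and quark channels.
These corrections do not cancel in the asymmetry. They lower it from the Born
value, which is $1/7$ at small $Q^2$ and $y$, and reverse its sign when the gluon
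anomalous dimension exceeds $\gamma_0\simeq0.354$, whatever the value of $Q^2$.
At the BFKL value $\gamma=1/2$ the asymmetry is negative at every quark momentum.
We also derive a parameter-free sum rule for a weighted $\cos2\varphi$ moment. It
holds at leading order at any energy and is preserved, to all orders, by both
the soft-gluon and the leading high-energy logarithms.
\end{abstract}
\maketitle

\section{Introduction}

The azimuth-averaged cross sections for heavy flavor leptoproduction are known at
next-to-leading order (NLO) \cite{LRSN,KMS} and approximately at the following
order \cite{KLMV}. The corrections are large, and so is the dependence on the
quark mass and the scales. Ratios in which these effects cancel are therefore
valuable tests of perturbative QCD (pQCD).

One such ratio was proposed for photoproduction in Ref.~\cite{ICK} and was
extended by Ivanov \cite{I03} to the reaction
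\begin{equation}
l(\ell)+N(P)\to l(\ell-q)+Q(p_Q)+X[\overline Q].
\end{equation}
Let $\varphi$ be the azimuth of the detected quark around the photon direction,
measured from the lepton plane in the target rest frame. For one-photon exchange,
\begin{equation}
\frac{\dd\sigma_{lN}}{\dd x\,\dd Q^2\dd\varphi}\propto
\sigma_T+\varepsilon\sigma_L+\varepsilon\sigma_A\cos2\varphi
+\sqrt{\varepsilon(1+\varepsilon)/2}\;\sigma_I\cos\varphi,
\qquad \varepsilon=\frac{2(1-y)}{1+(1-y)^2},
\end{equation}
with the usual variables $x$, $y$ and $Q^2$. The asymmetry is
\begin{equation}
A=2\langle\cos2\varphi\rangle=
\frac{\varepsilon\sigma_A}{\sigma_T+\varepsilon\sigma_L}.
\end{equation}
Reference \cite{I03} found that $A$ is about $15\%$ well above threshold. It also
found that NLO soft-gluon corrections change $A$ by only a few percent at fixed
target energies, provided $Q^2\lesssim m^2$, where $m$ is the quark mass. For
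collider energies it gave leading order (LO) predictions only.

Later work refined the soft-gluon estimate, included heavy-quark-initiated terms
and derived analytic LO formulae at low $x$ \cite{AI,I16,EIT}. Those formulae were
taken to be perturbatively stable \cite{I16}. As far as we know, however, the
scale-independent NLO correction to $\sigma_A$ in photon-gluon fusion has not been
calculated anywhere outside the soft region. Studies of linearly polarized gluons
\cite{TMD} concern a nearly back-to-back pair with both quarks measured. A recent
small-$x$ calculation \cite{MSTT} treats the $\cos2\varphi$ term of nucleon energy
correlators. Neither determines the single-inclusive $\sigma_A$.

Here we calculate the corrections that dominate at high energy, the leading
logarithms (LL) $[\alpha_s\ln(1/x)]^n$. We use the high-energy factorization of
Refs.~\cite{CCH,CE,CH}, by which Catani, Ciafaloni and Hautmann obtained the
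corresponding result for $\sigma_T+\sigma_L$. The amplitudes are standard
\cite{BKS,Mueller} and have an older counterpart in pair production by polarized
photons in QED \cite{OM}. Our results are the following.
\begin{itemize}
\item The LL series for $\sigma_A$ is summed for arbitrary $Q^2/m^2$,
Eq.~(\ref{hA}). Its first term gives the exact high-energy limit of the NLO
coefficient functions, Eq.~(\ref{c10}). The $\cos\varphi$ asymmetry vanishes to
all orders at this accuracy.
\item The asymmetry is not perturbatively stable at high energy. In terms of the
gluon anomalous dimension $\gamma$, it equals
$\frac17[1-\frac{23}{7}\gamma+O(\gamma^2)]$ for $Q^2\ll m^2$ and $\varepsilon=1$.
It changes sign at $\gamma_0\simeq0.354$ for every $Q^2$.
\item For $1/2\le\gamma<1$ the differential asymmetry is negative at all quark
momenta, whereas the Born one is positive. No cut on the quark momentum restores
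the Born sign.
\item The sum rule (\ref{SR}) is stable in both regimes. Neither soft-gluon nor
leading high-energy logarithms correct it, at any order and any $Q^2$. Eikonal
multiple scattering does not correct it either.
\item For $Q^2\le20m^2$, the high-energy Born value of $A$ is an upper bound for
every non-negative unintegrated gluon distribution.
\end{itemize}
We do not calculate the complete NLO correction at finite energy or the subleading
high-energy logarithms.

Section II derives the partonic results. Section III gives the hadron level
asymmetry, the sum rule and the nonperturbative corrections.

\section{Partonic Cross Sections}

\subsection{Born cross sections with an off-shell gluon}

We work with a fixed number of light flavors and keep the terms proportional to
$e_Q^2$, in which the photon couples directly to the heavy quark. Let $\bm p$ be the
transverse momentum of that quark, $z=P\cdot p_Q/P\cdot q$ its energy fraction,
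and $\bm k$ the transverse momentum of the gluon. We write
\begin{equation}
u=z(1-z),\quad \xi=\frac{Q^2}{m^2},\quad M^2=m^2+uQ^2,\quad
E=\frac{M^2}{m^2},\quad \sigma_0=\frac{\pi e_Q^2\alpha_{em}\alpha_s}{m^2}.
\end{equation}

The factorization formula \cite{CCH,CE} states that, to LL accuracy,
\begin{equation}
\sigma_j=\int_0^\infty\frac{\dd k^2}{k^2}\,{\cal F}(\bar x,k^2)\,\Sigma_j(k^2),
\qquad \bar x=\frac{4m^2+Q^2}{2P\cdot q},\qquad j=T,L,A,I.
\label{fact}
\end{equation}
Here ${\cal F}$ is the unintegrated gluon distribution, whose integral over
$\ln k^2$ gives $\bar xg(\bar x)$. The function $\Sigma_j$ is the Born cross section
for a gluon of virtuality $k^2$ and polarization $\bm k/k$, integrated over the
logarithm of its momentum fraction. The formula also holds at fixed $z$ and
$\bm p$, and for any photon polarization. The weights $\cos n\varphi$ are bounded
functions of the momentum of a massive quark, so they introduce no new soft or
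collinear singularities. For an unpolarized target ${\cal F}$ does not depend on
the direction of $\bm k$. From now on $\langle\cdots\rangle$ denotes the average
over this direction.

The gluon couples to the quark and the antiquark with opposite signs. The amplitude
is thus the difference of two photon wave functions \cite{BKS,Mueller}, and is
built from
\begin{equation}
\Phi_0=\frac1{\bm p^2+M^2}-\frac1{(\bm p-\bm k)^2+M^2},\qquad
\bm\Phi=\frac{\bm p}{\bm p^2+M^2}-\frac{\bm p-\bm k}{(\bm p-\bm k)^2+M^2}.
\end{equation}
For a photon linearly polarized along $\bm e$, the amplitudes with opposite quark
and antiquark helicities are $(1-2z)\,\bm e\cdot\bm\Phi\pm i\,\bm e\times\bm\Phi$.
Those with equal helicities have modulus $m|\Phi_0|$. A longitudinal photon gives
only opposite helicities, with amplitude $2uQ\Phi_0$.

Let $\Phi_\parallel$ and $\Phi_\perp$ be the components of $\bm\Phi$ along and
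across $\bm p$. Terms odd in $\Phi_\perp$ average to zero. Squaring the amplitudes
and collecting the harmonics in $\varphi$, we obtain
\begin{equation}
\frac{\dd\Sigma_j}{\dd z\,\dd p^2}
=\pi e_Q^2\alpha_{em}\alpha_s\frac{\langle W_j\rangle}{k^2},
\end{equation}
\begin{align}
W_T&=(1-2u)\bm\Phi^2+m^2\Phi_0^2,& W_L&=4u^2Q^2\Phi_0^2,\nonumber\\
W_A&=2u\,(\Phi_\perp^2-\Phi_\parallel^2),& W_I&=4u(1-2z)Q\,\Phi_0\Phi_\parallel.
\label{W}
\end{align}
For $k\to0$ one finds $\langle W_j\rangle/k^2\to u\,b_j/D^2$, where $D=p^2+M^2$ and
\begin{align}
b_T&=\frac{1-2u}{u}+\frac{4p^2(M^2-Q^2/2)}{D^2},& b_L&=\frac{8uQ^2p^2}{D^2},
\nonumber\\
b_A&=\frac{4M^2p^2}{D^2},& b_I&=\frac{4(1-2z)Q\,p\,(p^2-M^2)}{D^2}.
\label{Born}
\end{align}
The invariants of Ref.~\cite{I03} are, at this order, $s'=D/u$, $t_1=-zs'$ and
$u_1=-(1-z)s'$. With these substitutions, $\pi e_Q^2\alpha_{em}\alpha_s b_j$ are
exactly the four distributions $B_j^{\rm Born}$ of that paper. This confirms the
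normalization and fixes the sign convention for $\sigma_I$.

\subsection{Integration over the quark momentum}

Measure momenta in units of $M$, put $t=k^2/M^2$, and define
\begin{equation}
\{f_0,\;f_1,\;f_A\}(t)=\frac1{\pi t}\int\dd^2p\;
\{\Phi_0^2,\;\bm\Phi^2,\;\Phi_\perp^2-\Phi_\parallel^2\}.
\end{equation}
The first two integrals are well known. With $\bm l=\bm p-\bm k$, they follow from
\[
\bm\Phi^2+\Phi_0^2=\frac{t}{(1+p^2)(1+l^2)},\qquad
\frac1\pi\int\frac{\dd^2p}{(1+p^2)(1+l^2)}=\int_0^1\frac{\dd\beta}{1+\tau t},
\qquad \tau=\beta(1-\beta),
\]
which give
\begin{equation}
f_0=\int_0^1\dd\beta\,\frac{2\tau}{1+\tau t},\qquad
f_1=\int_0^1\dd\beta\,\frac{1-2\tau}{1+\tau t}.
\label{f01}
\end{equation}

For $f_A$ we write $\Phi_\perp^2-\Phi_\parallel^2=2\Phi_\perp^2-\bm\Phi^2$. Only the
second term of $\bm\Phi$ has a component across $\bm p$. Hence
$\Phi_\perp^2=l^2\sin^2\vartheta/(1+l^2)^2$, where $\vartheta$ is the angle between
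$\bm l$ and $\bm l+\bm k$. We take $\bm l$ as the integration variable and average
over the direction of $\bm k$ at fixed $\bm l$, which does not change the integral.

Treating the vectors as complex numbers, we have
$e^{-2i\vartheta}=(1+\bar w)/(1+w)$ with $w=k/l$. Expansion in $w$ shows that the
average over $\arg w$ is $1-|w|^2$ for $|w|<1$. Expansion in $1/w$ shows that it is
zero for $|w|>1$. The average of $2l^2\sin^2\vartheta$ is therefore $\min(l^2,t)$,
and
\begin{equation}
\frac1\pi\int\dd^2p\;2\Phi_\perp^2
=\int_0^\infty\dd l^2\,\frac{\min(l^2,t)}{(1+l^2)^2}=\ln(1+t).
\end{equation}
We arrive at
\begin{equation}
f_A(t)=\frac{\ln(1+t)}{t}-f_1(t)
=\frac1t\left[\ln(1+t)+2-\frac{2(t+2)}{\sqrt{t(t+4)}}
\ln\frac{\sqrt{t+4}+\sqrt t}{\sqrt{t+4}-\sqrt t}\right].
\label{fA}
\end{equation}
The off-shell cross sections are, with $t=k^2/(m^2E)$,
\begin{equation}
\Sigma_T=\sigma_0\!\int_0^1\!\dd z\left[\frac{1-2u}{E}f_1+\frac{f_0}{E^2}\right],
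\quad
\Sigma_L=\sigma_0\!\int_0^1\!\dd z\,\frac{4\xi u^2}{E^2}f_0,\quad
\Sigma_A=\sigma_0\!\int_0^1\!\dd z\,\frac{2u}{E}f_A .
\label{Sig}
\end{equation}
Since $W_I$ is odd under $z\to1-z$, we also have $\Sigma_I=0$ for every $k$.

At small $t$,
\begin{equation}
f_0=\frac13-\frac t{15}+\dots,\qquad f_1=\frac23-\frac t{10}+\dots,\qquad
f_A=\frac13-\frac{2t}5+\dots,
\label{small}
\end{equation}
while $f_A\simeq(2-\ln t)/t$ is negative at large $t$. The change of sign has a
simple origin. If a hard gluon strikes the detected quark, it randomizes the
azimuth. If it strikes the antiquark, the detected quark keeps the distribution it
had in the photon wave function. That distribution peaks perpendicular to the
photon polarization, whereas the collinear cross section peaks along it.

We shall also need a spectral form. Use
$t^{-1}\ln(1+t)=\int_0^1\dd\tau/(1+\tau t)$, and take $\tau$ as the variable in
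Eq.~(\ref{f01}). Then
\begin{equation}
f_A(t)=\int_0^1\dd\tau\,\frac{\omega(\tau)}{1+\tau t},\qquad
\omega(\tau)=1-\frac{2(1-2\tau)}{\sqrt{1-4\tau}}\;\theta(1-4\tau).
\label{spec}
\end{equation}
Because $(1-2\tau)^2\ge1-4\tau$, the function $\omega$ is negative for $\tau<1/4$
and positive for $\tau>1/4$.

\subsection{High-energy corrections at NLO and to all orders}

Let $\hat\sigma_{j,a}$ be the $\overline{\rm MS}$ cross section for an incoming
parton $a=g,q$ at squared energy $s$ and scale $\mu$. Its moments are
$\hat\sigma_{j,a}(N)=\int_0^1\dd\zeta\,\zeta^{N-1}\hat\sigma_{j,a}$, with
$\zeta=(4m^2+Q^2)/(s+Q^2)$. Put $\bar\alpha_s=C_A\alpha_s/\pi$. According to
Refs.~\cite{CCH,CH}, Eq.~(\ref{fact}) sums the powers of $\bar\alpha_s/N$ into
\begin{equation}
\hat\sigma_{j,g}(N)={\cal N}(\gamma)\Big(\frac{m^2}{\mu^2}\Big)^{\gamma}h_j(\gamma),
\qquad
\hat\sigma_{j,q}(N)=\frac{C_F}{C_A}\big[\hat\sigma_{j,g}(N)-h_j(0)\big],
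\label{res}
\end{equation}
where the impact factors are
\begin{equation}
h_j(\gamma)=\gamma\int_0^\infty\frac{\dd k^2}{k^2}
\Big(\frac{k^2}{m^2}\Big)^{\gamma}\Sigma_j(k^2).
\label{hdef}
\end{equation}
The scheme factor ${\cal N}=1+O(\gamma^3)$ is process independent. The anomalous
dimension $\gamma=\bar\alpha_s/N+O(\bar\alpha_s^4/N^4)$ solves
\begin{equation}
N=\bar\alpha_s\chi(\gamma),\qquad
\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma).
\end{equation}

The integrals (\ref{hdef}) converge for $0<\gamma<1$. Applying
$\gamma\int_0^\infty\dd t\,t^{\gamma-1}/(1+\tau t)
=\Gamma(1+\gamma)\Gamma(1-\gamma)\tau^{-\gamma}$
to Eqs.~(\ref{f01}) and (\ref{fA}) leaves Euler beta functions. The result is
\begin{equation}
\gamma\int_0^\infty\dd t\,t^{\gamma-1}\{f_0,\;f_1,\;f_A\}
=n(\gamma)\,\{1-\gamma,\;2-\gamma,\;R(\gamma)\},
\end{equation}
\begin{equation}
n(\gamma)=\frac{\Gamma(1+\gamma)\Gamma^3(1-\gamma)}{(3-2\gamma)\Gamma(2-2\gamma)},
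\qquad
R(\gamma)=\frac{\Gamma(4-2\gamma)}{2\,\Gamma^2(2-\gamma)}-2+\gamma .
\label{R}
\end{equation}
The remaining integrals over $z$ are
\begin{equation}
\{V,\;U,\;X,\;Y\}=\int_0^1\dd z\,
\{E^{\gamma-1},\;uE^{\gamma-1},\;E^{\gamma-2},\;\xi u^2E^{\gamma-2}\}.
\end{equation}
The definition of $E$ implies $X=V-\xi(U-Y)$. Integrating the $z$ derivatives of
$(1-2z)E^\gamma$ and $(1-2z)uE^{\gamma-1}$ gives two more relations,
\begin{equation}
(2-\gamma\xi)V+2\xi(1+2\gamma)U=2,\qquad \gamma V+(1-\gamma)(X+4Y)=6U.
\label{ibp}
\end{equation}
All four integrals thus reduce to one hypergeometric function:
\begin{equation}
V={}_2F_1\Big(1-\gamma,1;\frac32;-\frac\xi4\Big),\quad
U=\frac{2+(\gamma\xi-2)V}{2\xi(1+2\gamma)},\quad
Y=\frac{[6+(1-\gamma)\xi]U-V}{(1-\gamma)(\xi+4)}.
\label{VUY}
\end{equation}
Equation (\ref{Sig}) now yields the impact factors of the azimuthal terms,
\begin{equation}
\boxed{\;h_A(\gamma)=2\sigma_0\,n(\gamma)\,R(\gamma)\,U(\gamma,\xi),\qquad
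h_I(\gamma)=0.\;}
\label{hA}
\end{equation}
For the azimuth-averaged terms, using the second relation in (\ref{ibp}), it gives
\begin{equation}
h_T+h_L=2\sigma_0n\,[(1-\gamma)V+(1+\gamma)U],\qquad
h_L=4\sigma_0n\,(1-\gamma)Y.
\label{h2}
\end{equation}
With Eq.~(\ref{VUY}) and a Pfaff transformation of $V$, the sum $h_T+h_L$ becomes
the known result of Catani, Ciafaloni and Hautmann, as quoted in Eqs.~(3.29) and
(3.31) of Ref.~\cite{KLMV}. This checks the method for all $\gamma$ and $\xi$.

We define the coefficient functions as in Refs.~\cite{LRSN,I03},
\begin{equation}
\hat\sigma_{j,a}=\frac{e_Q^2\alpha_{em}\alpha_s}{m^2}
\sum_{n\ge0}(4\pi\alpha_s)^n\sum_{l=0}^n c_{j,a}^{(n,l)}(\eta,\xi)
\ln^l\frac{\mu^2}{m^2},\qquad \eta=\frac{s}{4m^2}-1 .
\end{equation}
For $\eta\to\infty$, the poles $1/N$ and $1/N^2$ correspond to $1$ and $\ln\eta$.
We insert
\begin{equation}
nR=\frac13\left[1-\frac43\gamma+\Big(\frac{\pi^2}2-\frac{53}9\Big)\gamma^2
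+O(\gamma^3)\right]
\label{nR}
\end{equation}
into Eq.~(\ref{res}) and write $C_g=C_A$, $C_q=C_F$. The exact NLO limits are
\begin{align}
\lim_{\eta\to\infty}c_{A,a}^{(1,0)}
&=\frac{C_a}{6\pi}\int_0^1\dd z\,\frac uE\Big(\ln E-\frac43\Big),\label{c10}\\
\lim_{\eta\to\infty}c_{A,a}^{(1,1)}
&=-\frac{C_a}{6\pi}\int_0^1\dd z\,\frac uE .\label{c11}
\end{align}
At the next order, up to terms that do not grow with $\eta$,
\begin{equation}
c_{A,a}^{(2,0)}\simeq\frac{C_aC_A}{24\pi^3}\ln\eta\int_0^1\dd z\,\frac uE
\Big(\frac12\ln^2E-\frac43\ln E+\frac{\pi^2}2-\frac{53}9\Big).
\end{equation}
For $a=g$, Eq.~(\ref{c11}) agrees with the large-$\eta$ limit of the
renormalization group formula of Ref.~\cite{I03}. Equation (\ref{c10}) is not
determined by that argument or by soft-gluon resummation. At $\xi=0$ it gives
$c_{A,g}^{(1,0)}\to-C_A/(27\pi)$, while $c_{T,g}^{(1,0)}\to41C_A/(108\pi)$. The two
corrections have opposite signs and so reinforce each other in the ratio.

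\section{Hadron Level Results}

\subsection{pQCD predictions}

At fixed coupling, the LL gluon distribution is a superposition of the powers
$(k^2)^\gamma\bar x^{-\bar\alpha_s\chi(\gamma)}$, and a single value of $\gamma$
dominates as $\bar x\to0$ \cite{CCH}. For an input $\bar xg\sim\bar x^{-\lambda}$
with $\lambda>4\bar\alpha_s\ln2$, it is the root of
$\bar\alpha_s\chi(\gamma)=\lambda$ below $1/2$. For a flatter input it is the BFKL
saddle point $\gamma=1/2$. In both cases $\sigma_j\propto h_j(\gamma)$ with a common
factor, which contains all the dependence on the gluon normalization, the
factorization scale and the scheme. Equations (\ref{hA}) and (\ref{h2}) therefore
give
\begin{equation}
\boxed{\;A(\gamma,\xi)=\frac{\varepsilon\,R(\gamma)\,U}
{(1-\gamma)V+(1+\gamma)U-2(1-\varepsilon)(1-\gamma)Y}\;}
\label{A}
\end{equation}
At $\gamma=0$ this is the LO asymmetry for a flat gluon distribution. The low-$x$
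formulae of Ref.~\cite{I16} keep the dependence on $\lambda$ at LO. They omit the
series in $\bar\alpha_s/\lambda$, which Eq.~(\ref{A}) sums.

\emph{Sign.} The denominator is proportional to $h_T+\varepsilon h_L>0$, so $A$ has
the sign of $R(\gamma)$ for all $Q^2$ and $y<1$. By Eq.~(\ref{spec}), $R$ is a
positive multiple of
\[
J(\gamma)=\int_0^1\dd\tau\,\omega(\tau)(4\tau)^{-\gamma}.
\]
Since $\omega(\tau)\ln(4\tau)>0$, the function $J$ is strictly decreasing. Moreover,
$R(0)=1$ and $R(1/2)=4/\pi-3/2<0$. Hence $A$ has exactly one zero in $0<\gamma<1$.
From $R(0.35)\simeq0.0060$ and $R(0.36)\simeq-0.0092$ we find
\begin{equation}
\gamma_0\simeq0.354 .
\end{equation}

\emph{Size.} Take $\varepsilon=1$ and put $\kappa=U/V$, so that
$A=R\kappa/[1-\gamma+(1+\gamma)\kappa]$. This is monotonic in $\kappa$, which is the
mean of $u$ with weight $E^{\gamma-1}$. The weight decreases with $u$, while its
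ratio to $u^{\gamma-1}$ increases. Therefore
$\gamma/(2+4\gamma)\le\kappa\le1/6$, and at any $Q^2$ the asymmetry lies between
its two limits
\begin{equation}
A(\gamma,0)=\frac{R(\gamma)}{7-5\gamma},\qquad
A(\gamma,\infty)=\frac{\gamma R(\gamma)}{2+3\gamma-3\gamma^2}.
\label{lim}
\end{equation}
These are listed in Table~\ref{tab}. At the BFKL point
$A(\frac12,0)=\frac{8}{9\pi}-\frac13$, and $A$ stays between $-5.0\%$ and $-4.1\%$
over the whole range of $Q^2$.

\begin{table}[h]
\caption{\label{tab}The limits (\ref{lim}) of the asymmetry, in percent, at
$\varepsilon=1$.}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$\gamma$ & 0 & 0.1 & 0.2 & 0.3 & 0.4 & 0.5\\ \hline
$\xi\to0$ & 14.3 & 9.8 & 5.7 & 1.9 & $-1.6$ & $-5.0$\\
$\xi\to\infty$ & 0 & 2.8 & 2.8 & 1.2 & $-1.2$ & $-4.1$
\end{tabular}
\end{ruledtabular}
\end{table}

The leading part of the NLO correction follows from $R'(0)=-4$:
\begin{equation}
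\frac{A}{A^{\rm LO}}=1+a(\xi)\frac{\bar\alpha_s}{\lambda}+\dots,\qquad
a(\xi)=-4+\frac{1-\kappa+\partial_\gamma\ln\kappa}{1+\kappa}\bigg|_{\gamma=0}
=-\frac{23}7+\frac{9\xi}{245}+O(\xi^2).
\end{equation}
The quantity $\partial_\gamma\ln\kappa$ is a difference of two means of $\ln E$, and
$0\le\ln E\le\ln(1+\xi/4)$. Thus $a(\xi)<-3+\ln(1+\xi/4)$ for all $\xi$.

For comparison, at small $\xi$ one has
$h_L/h_T=\frac25\xi(1-\gamma)/(7-5\gamma)$, whose relative slope is only $-2/7$.
The stability of $\sigma_L/\sigma_T$ found at exact NLO \cite{IK,I16} is consistent
with our result, but it does not carry over to $A$.

Equation (\ref{A}) neglects terms of order $\alpha_s$ and $\lambda$ in the impact
factors, as well as the running of the coupling. These may be numerically important
at HERA or EIC energies, so Table~\ref{tab} should be read as an asymptotic result.

\emph{Dependence on the quark momentum.} We return to units $M=1$ and regard $p$,
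$k$ and $\Phi$ as complex numbers. Put $v=|p|^2$ and $D=1+v$. The functions
$\phi_0=1/D$ and $\phi=p/D$ satisfy
\[
\partial_{\bar p}\phi=-\phi^2,\qquad \partial_p\phi=\phi_0^2,\qquad
\partial_{\bar p}\phi_0=-\phi_0\phi .
\]
Since $\Phi=\phi(p)-\phi(p-k)$, and similarly for $\Phi_0$, the quadratic
expressions in Eq.~(\ref{W}) can be written linearly:
\begin{equation}
\Phi^2=2\phi\Phi+\partial_{\bar p}\Phi,\qquad
\Phi_0^2=2\phi_0\Phi_0-\partial_p\Phi,\qquad
\Phi_0\Phi=\phi_0\Phi+\phi\Phi_0+\partial_{\bar p}\Phi_0 .
\label{lin}
\end{equation}
Rotation and reflection symmetry imply $\langle\Phi_0\rangle=G_0(v)$ and
$\langle\Phi\rangle=p\,G_1(v)$, with $G_0$ and $G_1$ real. We also have
$\Phi_\parallel^2-\Phi_\perp^2={\rm Re}(\bar p\,\Phi^2/p)$. Averaging
Eq.~(\ref{lin}), and denoting $\partial_v$ by a prime, we get
\begin{align}
S_A&\equiv\langle\Phi_\perp^2-\Phi_\parallel^2\rangle
=-v\,(2G_1/D+G_1')=-\frac{v}{D^2}\,(D^2G_1)',\nonumber\\
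S_L&\equiv\langle\Phi_0^2\rangle=2G_0/D-G_1-vG_1',\label{S}\\
S_I&\equiv\sqrt v\,\langle\Phi_0\Phi_\parallel\rangle
=v\,[(G_0+G_1)/D+G_0'].\nonumber
\end{align}

The Fourier representation of $\phi$ gives
$\sqrt v\,G_1=\int_0^\infty r\,\dd r\,K_1(r)J_1(\sqrt v\,r)[1-J_0(\sqrt t\,r)]$.
Its Mellin transform requires two standard integrals \cite{GR},
\begin{align*}
\int_0^\infty\dd t\,t^{\gamma-2}[1-J_0(\sqrt t\,r)]
&=\frac{\Gamma(\gamma)}{(1-\gamma)\Gamma(2-\gamma)}\Big(\frac r2\Big)^{2-2\gamma},\\
\int_0^\infty\dd r\,r^{3-2\gamma}K_1(r)J_1(\sqrt v\,r)
&=2^{2-2\gamma}\Gamma(3-\gamma)\Gamma(2-\gamma)\sqrt v\;
{}_2F_1(3-\gamma,2-\gamma;2;-v).
\end{align*}
The double integral converges absolutely for $0<\gamma<1$. After an Euler
transformation of the hypergeometric function, the first of Eqs.~(\ref{S}) gives
\begin{equation}
\frac{\dd h_A}{\dd z\,\dd v}=-2\sigma_0\,uE^{\gamma-1}
\frac{\pi\gamma(2-\gamma)}{\sin\pi\gamma}\,\frac{v}{(1+v)^2}\,
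\frac{\partial}{\partial v}
\Big[(1+v)^{2\gamma-1}\,{}_2F_1(\gamma-1,\gamma;2;-v)\Big].
\label{diff}
\end{equation}
As a check, the bracket equals $D^{-1}[1+2\gamma\ln D+\gamma v/2+O(\gamma^2)]$.
Integration over $v$ then gives
$2\sigma_0uE^{\gamma-1}(\frac13-\frac49\gamma+\dots)$. This agrees with
Eq.~(\ref{nR}), which was derived by a different method.

Euler's integral,
\[
{}_2F_1(\gamma-1,\gamma;2;-v)=\frac1{\Gamma(\gamma)\Gamma(2-\gamma)}
\int_0^1\dd\beta\,\beta^{\gamma-1}(1-\beta)^{1-\gamma}(1+\beta v)^{1-\gamma},
\]
shows that the hypergeometric function is positive and strictly increasing in $v$.
For $\gamma\ge1/2$ the factor $(1+v)^{2\gamma-1}$ is nondecreasing. We conclude that
\begin{equation}
\frac{\dd h_A}{\dd z\,\dd v}<0\qquad\text{for}\quad \tfrac12\le\gamma<1
\quad\text{and all}\quad 0<z<1,\ v>0,\ Q^2\ge0 .
\end{equation}
The Born distribution $b_A$ is positive at all these points. The reversal therefore
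survives any cut or non-negative weight in $z$ and $p^2$, including convolution
with a positive collinear fragmentation function.

\subsection{A sum rule stable in both limits}

A stable prediction for the $\cos2\varphi$ term can still be made by comparing it
with $\sigma_L$ and $\sigma_I$. We restore dimensions and write
$\tilde\sigma_j=\dd\sigma_j/\dd z\,\dd p^2$ for the hadron level distributions.
Note that $\tilde\sigma_I$ does not vanish at fixed $z$. For $Q^2>0$ and
$z\neq1/2$, the sum rule is
\begin{equation}
\boxed{\;\int\frac{\dd p^2}{(p^2+M^2)^2}\left[p^2\,\tilde\sigma_A
+\frac{M^2(M^2-2p^2)}{2uQ^2}\,\tilde\sigma_L
+\frac{M^2p}{(1-2z)Q}\,\tilde\sigma_I\right]=0.\;}
\label{SR}
\end{equation}
It contains no parton density, coupling or scale, and the quark mass enters only
through the weights. We prove it in three cases.

\emph{(i) Leading order, at any energy.} At fixed $z$ and $p$, the distribution
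$\tilde\sigma_j$ is $b_j$ times a factor independent of $j$. By Eq.~(\ref{Born}),
the bracket is proportional to $p^2+(M^2-2p^2)+(p^2-M^2)=0$, for any gluon density.

\emph{(ii) Soft-gluon logarithms, to all orders.} To next-to-leading logarithmic
accuracy, the partonic distributions are $B_j^{\rm Born}(s',t_1,u_1)$ times a series
of distributions singular at $s_4=s'+t_1+u_1=0$. This series is the same for all
$j$ \cite{LM,I03}. For any $s_4$ the kinematics give
\[
t_1=-zs',\qquad u_1=-\frac{p^2+M^2}{z},\qquad
s'=\frac{p^2+M^2}{u}+\frac{s_4}{1-z}.
\]
At fixed $z$ and $p$ we thus have $B_j^{\rm Born}\propto b_j+O(s_4)$. The remainder
cancels the $1/s_4$ singularity and lies beyond the soft approximation. In the
prescription of Refs.~\cite{IK,I16} it is absent altogether. The convolution with
the gluon density again gives $b_j$ times a common factor, and the bracket vanishes
as in case (i).

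\emph{(iii) Leading high-energy logarithms, to all orders.} Here the bracket does
not vanish. By Eq.~(\ref{fact}), it suffices to prove the sum rule at each fixed
$k$. In units $M=1$, Eqs.~(\ref{S}) give $S_L-S_A=[2G_0+(v-1)G_1]/D$. It follows
that
\begin{equation}
D\,\big[v(S_L-S_A)\big]'=(1-v)S_L+2S_I ,
\label{local}
\end{equation}
because both sides equal
\[
\frac{2G_0+(v^2+2v-1)G_1}{D}+2vG_0'+v(v-1)G_1'.
\]
Divide Eq.~(\ref{local}) by $D^2$ and integrate by parts. The boundary term
$v(S_L-S_A)/D$ vanishes at $v=0$ and at $v=\infty$, and we obtain
\begin{equation}
\int_0^\infty\frac{\dd v}{D^2}\,\big[vS_A+(1-2v)S_L+2S_I\big]=0 .
\label{SR0}
\end{equation}
By Eq.~(\ref{W}), this is Eq.~(\ref{SR}), which completes the proof.

The limit $k\to\infty$ provides a check. There $(S_A,S_L,S_I)\to(-v,1,v)/D^2$, so
the $\cos2\varphi$ term has the opposite sign to the Born one. Equation (\ref{SR0})
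becomes $\int_0^\infty\dd v\,(1-v)/(1+v)^3=0$, which is true.

The sum rule is similar in spirit to the Lam--Tung relation in the Drell--Yan
process \cite{LT}, which is broken by gluon transverse momentum \cite{GJM}. The
closest analogue of that relation here is the Born identity $S_A=S_L$, and it is
broken as well. Equation (\ref{local}) determines the breaking from $S_L$ and $S_I$
for every $k$.

Corrections to Eq.~(\ref{SR}) can first arise at relative order $\alpha_s$, from
terms enhanced by neither type of logarithm. We have not calculated them. An
experimental test requires data at several values of $y$, in order to separate
$\tilde\sigma_L$.

\subsection{Nonperturbative corrections}

At small $k$ the shape of ${\cal F}$ is not calculable. The reduction of the
asymmetry does not depend on that shape. For any ${\cal F}\ge0$ in
Eq.~(\ref{fact}),
\begin{equation}
A\le A(\gamma=0,\xi)\qquad\text{if}\quad Q^2\le20m^2 .
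\label{bound}
\end{equation}
To prove this, note from Eqs.~(\ref{small}) and (\ref{spec}) that
$\int\omega\,\dd\tau=1/3$ and $\int\tau\omega\,\dd\tau=2/5$. Hence
$\int(6/5-\tau)\,\omega\,\dd\tau=0$, and
\begin{equation}
\Big(1+\frac{6t}5\Big)f_A(t)-\frac13
=t\int_0^1\dd\tau\,\omega(\tau)\Big(\frac65-\tau\Big)
\left[\frac1{1+\tau t}-\frac1{1+t/4}\right]\le0,
\end{equation}
since the square bracket and $\omega$ have opposite signs. Jensen's inequality
applied to Eq.~(\ref{f01}) gives
\[
\frac{f_0(t)}{f_0(0)}\ge\frac1{1+t/5},\qquad
\frac{f_1(t)}{f_1(0)}\ge\frac1{1+3t/20}\ge\frac1{1+t/5}.
\]
For $\xi\le20$ we have $1\le E\le6$, so that $t/5\le k^2/(5m^2)\le6t/5$.
Equation (\ref{Sig}) then implies
\begin{equation}
\frac{\Sigma_A(k^2)}{\Sigma_A(0)}\le\frac1{1+k^2/(5m^2)}\le
\frac{\Sigma_T(k^2)+\varepsilon\Sigma_L(k^2)}{\Sigma_T(0)+\varepsilon\Sigma_L(0)}.
\end{equation}
Integration with the non-negative weight ${\cal F}$ proves Eq.~(\ref{bound}).

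For a narrow intrinsic distribution with mean square $\overline{k^2}\ll m^2$,
Eq.~(\ref{small}) gives, at $\xi=0$,
\begin{equation}
A=\frac\varepsilon7\left[1-\frac{36}{35}\frac{\overline{k^2}}{m^2}+\dots\right].
\end{equation}
With $\overline{k^2}=0.5$ GeV$^2$ and $m_b=4.75$ GeV the relative shift is about
$-2\%$. This supports the conclusion of Ref.~\cite{I03}, reached in a $k_T$-kick
model, that intrinsic motion matters little for bottom. The large corrections in
Eq.~(\ref{A}) come from the perturbative region $k\sim M$ and are not suppressed by
a power of $m$.

Finally, consider eikonal multiple scattering in a dense target. The interactions
of the undetected antiquark cancel between the scattered amplitude and its
conjugate. The target then enters only through
$\sigma_d(\bm r)+\sigma_d(\bm r')-\sigma_d(\bm r-\bm r')$, where $\sigma_d$ is the
dipole cross section and $\bm r$, $\bm r'$ are the pair separations in the two
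amplitudes \cite{Mueller}. This color structure does not depend on the photon
polarization. Define ${\cal F}$ by
\[
\sigma_d(\bm r)=\frac{4\pi\alpha_s}{3}\int\frac{\dd^2k}{k^4}\,
{\cal F}(\bar x,k^2)\,(1-e^{i\bm k\cdot\bm r}).
\]
Under the integral, the combination above becomes
$(1-e^{i\bm k\cdot\bm r})(1-e^{-i\bm k\cdot\bm r'})$, and Eqs.~(\ref{fact}) and
(\ref{W}) are recovered. Thus $\sigma_I=0$ and the sum rule (\ref{SR}) hold to all
orders in eikonal rescattering.

The Fourier representation of $\phi$ also gives
\[
\ln(1+t)=2\int_0^\infty\dd r\,K_1(r)[1-J_0(\sqrt t\,r)],\qquad
tf_1=4\int_0^\infty r\,\dd r\,K_1^2(r)[1-J_0(\sqrt t\,r)].
\]
The first follows by integrating $\phi$ over $|p|$, and the second from Parseval's
theorem. Inserting them into Eq.~(\ref{fA}), we obtain $\sigma_A$ for any dipole
cross section:
\begin{equation}
\sigma_A=\frac{3e_Q^2\alpha_{em}}{2\pi^2}\int_0^1\dd z\int\dd^2r\;
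uM^2K_1(Mr)\left[\frac1{Mr}-2K_1(Mr)\right]\sigma_d(r).
\end{equation}
Small dipoles contribute with a negative sign and large ones with a positive sign.

\section{Conclusion}

We have calculated the leading high-energy corrections to the azimuthal
asymmetries in heavy quark leptoproduction, to all orders in $\alpha_s$ and for
arbitrary $Q^2/m^2$. The NLO coefficient function $c_A^{(1,0)}$, previously known
only in the soft-gluon approximation, is now also known in the opposite limit.

The stability of the $\cos2\varphi$ asymmetry found in Ref.~\cite{I03} at fixed
target energies does not extend to high energy. There the asymmetry depends
strongly on the gluon anomalous dimension. It vanishes at $\gamma_0\simeq0.354$ and
is negative at every quark momentum at the BFKL point. A measurement at small $x$
would therefore probe the transverse momentum spectrum of the gluons. The sum rule
(\ref{SR}), on the other hand, is free of both soft-gluon and leading high-energy
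logarithms, and can serve as a test of pQCD in both regimes. Precise predictions at
intermediate energies still require the complete NLO calculation, which must
reproduce Eq.~(\ref{c10}).

\end{document}
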